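\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Rho}{\mathsf{P}}
\newcommand{\Ups}{\Upsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Minimal Lagrangian Weyl structures]{Existence and Uniqueness of\\ Minimal Lagrangian Weyl Structures}
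\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Cheng--Yau theorem on hyperbolic affine spheres to projective structures of arbitrary curvature. A closed projective manifold carries a minimal Lagrangian Weyl structure with positive definite Rho tensor if and only if its projective class contains a volume preserving connection of negative Ricci curvature, and this Weyl structure is unique. We also solve the corresponding Dirichlet problem on compact manifolds with convex boundary. For positive Ricci curvature, existence fails: an obstruction of Kazdan--Warner type rules out the antipodal quotient of every oblate spheroid. Finally, we prove uniqueness for all torsion-free AHS structures on closed manifolds, and we show that in the locally flat case existence forces the manifold to be a quotient of a bounded domain in the flag manifold.
\end{abstract}

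\maketitle

\section{Introduction}\label{1}

A properly convex projective manifold is a quotient of a bounded convex domain in an affine chart of $\mathbb{RP}^n$ by a discrete group of projective transformations. Much of the differential geometry of these manifolds rests on one analytic result, the solution by Cheng and Yau \cite{CY} of the Monge--Amp\`ere equation that arises from Calabi's work \cite{Calabi} on hyperbolic affine spheres. As Loftin \cite{Loftin} and Labourie \cite{Labourie} explained, on a closed manifold the solution singles out a connection whose Ricci tensor is negative definite and has parallel determinant. On surfaces, this leads to the description of the Hitchin component for $SL(3,\R)$ by holomorphic cubic differentials.

These manifolds are locally flat, but the equation makes sense for every projective structure, that is, for every class of torsion-free connections with the same unparametrized geodesics. Projective structures are in turn the simplest AHS structures, a family that also contains conformal, Grassmannian and quaternionic structures. For these, the role of a connection in the projective class is played by a Weyl structure, and the role of its Ricci tensor by the Rho tensor $\Rho$. We use the sign convention of \cite{book}, so $\Rho=-\frac1{n-1}\Ric$ for a volume preserving connection in a projective class.

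\v Cap and Mettler \cite{CM} showed that the Weyl structures of a torsion-free AHS structure are the sections of a bundle $A\to M$ whose total space carries a symplectic form, an Einstein metric $h$ of split signature and a canonical connection $D$. A section is Lagrangian if $\Rho$ is symmetric. Its mean curvature form with respect to $D$ vanishes if $\det\Rho$ is parallel, and we then call it \emph{minimal}. For projective structures, this is the Monge--Amp\`ere equation. They proposed minimal Lagrangian Weyl structures as the generalization of proper convexity to curved and to non-projective geometries, and in \cite[Remark 4.7]{CM} they posed the problem of their existence and uniqueness.

To our knowledge, the results available for curved projective structures are of two kinds. Fox \cite[Lemma 10.6]{Fox} showed that the solution persists under small deformations of a properly convex flat structure. On surfaces, Mettler \cite{Mettler} classified the Lagrangian Weyl structures that are minimal for the Levi-Civita connection of $h$, and a partial uniqueness result for these is proved in \cite{MP}. The two notions of minimality agree for locally flat structures, and we compare them in Section \ref{3.4}.

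\medskip

Our main result, proved as Theorem \ref{thm:main}, solves the problem for projective structures and positive definite Rho tensor, in all dimensions and with no condition on the projective curvature.

\begin{thm*}
A projective structure on a closed connected manifold of dimension $n\geq2$ admits a minimal Lagrangian Weyl structure with positive definite Rho tensor if and only if it contains a connection that preserves a volume density and has negative definite Ricci tensor. This Weyl structure is unique.
\end{thm*}

This is the projective counterpart of the Aubin--Yau theorem \cite{Aubin,Yau} on K\"ahler--Einstein metrics. In particular, every closed Riemannian manifold of negative Ricci curvature carries a canonical connection and a canonical metric that depend only on its unparametrized geodesics. By Lohkamp's theorem \cite{Lohkamp}, every closed manifold of dimension at least three therefore carries a projective structure of the kind proposed in \cite{CM}, whereas properly convex manifolds are aspherical. We also solve the Dirichlet problem on compact projective manifolds with convex boundary, which for domains in $\R^n$ is the original setting of \cite{CY}. The key estimate adapts the maximum principle arguments of Pogorelov \cite{Pogorelov}, Aubin and Yau. Related estimates for Levi-Civita connections can be found in \cite{Delanoe,Urbas,Guan}. Our connection need not preserve any metric, and we need no estimates at the boundary.

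By analogy with the Yamabe problem, one might expect existence for positive Ricci curvature as well. Theorem \ref{thm:oblate} shows that this fails arbitrarily close to the homogeneous model.

\begin{thm*}
Let $g$ be a metric of revolution on $\mathbb{RP}^2$ whose Gauss curvature is positive, not constant, and non-increasing from the equator to the pole. Then the projective structure of $g$ admits no minimal Lagrangian Weyl structure.
\end{thm*}

The proof uses an integral identity in the spirit of Kazdan and Warner \cite{KW} and of its centro-affine version due to Chou and Wang \cite{CW}. Those identities constrain a prescribed function on the round sphere. Here the right hand side is constant and the obstruction comes from the curvature of the geometry.

Our third result concerns arbitrary AHS structures. It combines Proposition \ref{prop:unique} with Theorem \ref{thm:flat}.

\begin{thm*}
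A torsion-free AHS structure of type $(G,P)$ on a closed connected manifold $M$ has at most one minimal Lagrangian Weyl structure with positive definite Rho tensor. If the structure is locally flat and has any Lagrangian Weyl structure with positive definite Rho tensor, then $M$ is a quotient of a contractible domain that is bounded in an affine chart of $G/P$.
\end{thm*}

The second statement extends the convexity theorems of Koszul and Vey \cite{Koszul,Vey} and of Labourie \cite[Theorem 3.2.1]{Labourie} to all AHS structures. It places the locally flat examples of \cite{CM} among the divisible domains studied by van Limbeek and Zimmer \cite{vLZ,Zimmer}. For curved structures other than projective ones, we prove uniqueness but not existence.

\section{Minimal Lagrangian Weyl structures}\label{2}

In this section, $\g=\g_{-1}\oplus\g_0\oplus\g_1$ is a $|1|$-graded real simple Lie algebra, and $M$ is a connected manifold of dimension $n\geq2$ with a torsion-free AHS structure of a corresponding type $(G,P)$. We write minimality as an equation for a density, prove uniqueness, and then turn to the locally flat case.

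\subsection{Densities and Weyl structures}\label{2.1}
We identify $\g_1$ with the dual of $\g_{-1}$ by a positive multiple $\langle\ ,\ \rangle$ of the Killing form. A Weyl structure has a torsion-free Weyl connection $\nabla$ and a Rho tensor $\Rho$. Any other Weyl structure differs from it by a one-form $\Ups$, and by \cite[Section 5.1]{book} its data are
\begin{equation}\label{change}
\widehat\nabla_\xi\eta=\nabla_\xi\eta-\{\{\Ups,\xi\},\eta\},\qquad
\widehat\Rho(\xi)=\Rho(\xi)+\nabla_\xi\Ups+\tfrac12\{\Ups,\{\Ups,\xi\}\},
\end{equation}
where $\{\ ,\ \}$ is induced by the bracket of $\g$. By \cite[Section 3.4]{CM}, the pullback of $h$ along a Weyl structure is the symmetric part of $\Rho$, up to a constant. Moreover, a Weyl structure is Lagrangian if and only if $\Rho$ is symmetric, and this holds if and only if $\nabla$ induces a flat connection on densities.

The trace of $Z\in\g_0$ on $\g_{-1}$ is $-\frac12$ times the Killing form of $Z$ and the grading element. For $Z=-\{\Ups,\xi\}$ this equals $\kappa^{-1}\Ups(\xi)$ with a constant $\kappa>0$. Hence $\widehat\nabla\nu=\nabla\nu-\kappa^{-1}\Ups\otimes\nu$ for every density $\nu$. It follows that a positive density $\nu$ is parallel for exactly one Weyl structure, whose Rho tensor we denote by $\Rho^\nu$. Replacing $\nu$ by $e^u\nu$ corresponds to $\Ups=\kappa\,du$, so
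\begin{equation}\label{scale}
\Rho^{e^u\nu}=\Rho^\nu+\kappa\nabla^2u+q(du).
\end{equation}
Here $\nabla$ belongs to $\nu$, and $q:T^*M\to S^2T^*M$ is a natural homogeneous quadratic map.

\subsection{Minimality and uniqueness}\label{2.2}
For a Lagrangian Weyl structure with non-degenerate Rho tensor, the mean curvature form of $D$ in the sense of \cite{CSS} is a non-zero multiple of $\Rho^{ab}\nabla_i\Rho_{ab}$. This is computed in the proof of \cite[Theorem 4.4]{CM} from a formula that holds for all types.

\begin{definition}\label{def:min}
A Lagrangian Weyl structure is \emph{minimal} if its Rho tensor is non-degenerate and $\Rho^{ab}\nabla_i\Rho_{ab}=0$.
\end{definition}

Equivalently, the density $\vol(\Rho)=|\det\Rho|^{1/2}$ is nowhere zero and parallel. So minimal Lagrangian Weyl structures correspond bijectively to the positive densities $\nu$ with
\begin{equation}\label{volume}
\vol(\Rho^\nu)=\nu.
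\end{equation}

\begin{prop}\label{prop:unique}
If $M$ is closed, there is at most one minimal Lagrangian Weyl structure with positive definite Rho tensor.
\end{prop}
\begin{proof}
Suppose that $\nu$ and $e^u\nu$ solve \eqref{volume} and have positive definite Rho tensors. At a maximum point of $u$, formula \eqref{scale} gives $0<\Rho^{e^u\nu}\leq\Rho^\nu$, so $e^u\nu\leq\nu$ there. Hence $u\leq0$ everywhere. Exchanging the two densities gives $u=0$.
\end{proof}

\subsection{The locally flat case}\label{2.3}
We may assume that $P$ is the full normalizer of its Lie algebra, so that $G/P$ is a flag manifold. Let $P^{op}$ be the opposite parabolic subgroup and $G_0=P\cap P^{op}$. The bundle of Weyl structures of $G/P$ is $G/G_0$, which is the set of transverse pairs in $G/P\times G/P^{op}$. The points transverse to a given $\xi_0\in G/P^{op}$ form an \emph{affine chart} $\mathbb A(\xi_0)\subset G/P$. It is the unique open orbit of the unipotent radical of the stabilizer of $\xi_0$, which acts on it by translations. The constant map $\xi_0$ defines a Weyl structure on $\mathbb A(\xi_0)$ whose Rho tensor vanishes and for which the generators of the translations are parallel.

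We shall need a lemma that passes from local to global minima. Arguments of this kind are familiar from optimal transport.

\begin{lemma}\label{lem:morse}
Let $(N,g)$ be a complete connected Riemannian manifold and let $f:N\to[0,\infty)$ be continuous and smooth on $U=\{f>0\}$. Suppose that $u=\log f$ has a critical point $z_0\in U$, and that for some $\eps>0$ we have $\Hess u\geq\eps g$ at all points of $U$ where $|du|\leq\eps$. Then $U=N$, the point $z_0$ is the only critical point of $u$, and $N$ is diffeomorphic to $\R^n$.
\end{lemma}
\begin{proof}
Every critical point is a non-degenerate minimum. So its basin for the downward gradient flow is open and diffeomorphic to $\R^n$. Let $W$ be the basin of $z_0$. It suffices to show that $W$ is closed in $N$.

Parametrize the upward trajectory $\gamma$ from $z_0$ to a point $z\in W$ by arc length. Along $\gamma$ we have $u'=|du|$ and $|du|'=\Hess u(\dot\gamma,\dot\gamma)$. Hence $|du|\geq\eps$ after length one, and $\gamma$ has length at most $1+(u(z)-u(z_0))/\eps$.

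Now let $z_j\in W$ converge to $z\in N$. Then $f(z)\geq f(z_0)$, so $z\in U$ and the values $u(z_j)$ are bounded. By the length estimate, the downward trajectories of all $z_j$ stay in the intersection of $\{f\geq f(z_0)\}$ with a fixed closed ball. This is a compact subset of $U$. The downward trajectory of $z$ stays in it as well, and thus converges to a critical point. The basin of that point contains $z_j$ for large $j$, so it is $W$.
\end{proof}

\begin{thm}\label{thm:flat}
Let $M$ be closed and locally flat, and suppose that there is a Lagrangian Weyl structure with positive definite Rho tensor. Then the developing map is a diffeomorphism from the universal cover $\widetilde M\cong\R^n$ onto a domain that is bounded in an affine chart of $G/P$.
\end{thm}
\begin{proof}
The Weyl structure lifts to an equivariant map $(x,\xi):\widetilde M\to G/G_0$, where $x$ is the developing map. The Rho tensor is the pairing of $d\xi$ with $dx$, so $\xi$ is a local diffeomorphism. We give $\widetilde M$ the complete metric $\Rho$. Since the Weyl structure is Lagrangian, there is a parallel positive density $\nu$ on $\widetilde M$.

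Fix $z_0\in\widetilde M$ and put $\xi_0=\xi(z_0)$. A basis of translations of $\mathbb A(\xi_0)$ is generated by vector fields that are smooth on all of $G/P$ and linearly independent exactly on $\mathbb A(\xi_0)$. Let $\zeta_1,\dots,\zeta_n$ be their pullbacks along $x$, and put
\[
f=\nu(\zeta_1,\dots,\zeta_n):\widetilde M\to[0,\infty).
\]
This function is continuous, and $U=\{f>0\}$ equals $x^{-1}(\mathbb A(\xi_0))$. On $U$, the density $\nu/f$ is parallel for the Weyl structure defined by $\xi_0$. Hence the critical points of $u=\log f$ are the points $z$ with $\xi(z)=\xi_0$, and \eqref{scale} gives
\[
\kappa\nabla^2u=\Rho+q(du).
\]
Both $q$ and the difference between $\nabla$ and the Levi-Civita connection of $\Rho$ descend to the closed manifold $M$. Therefore $|\kappa\Hess u-\Rho|\leq C(|du|+|du|^2)$ on $U$, and Lemma \ref{lem:morse} applies. As $z_0$ was arbitrary, we conclude that $\widetilde M\cong\R^n$, that $\xi$ is injective, and that $x(z)$ is transverse to $\xi(z_0)$ for all $z$ and $z_0$.

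The map $\xi$ is the developing map of a locally flat structure of type $(G,P^{op})$ on $M$. For this structure, the pair $(\xi,x)$ defines a Weyl structure whose Rho tensor is the transpose of $\Rho$, hence $\Rho$ itself. The same argument now shows that $x$ is injective.

It remains to show that every point $y$ in the closure of $x(\widetilde M)$ lies in $\mathbb A(\xi_0)$. Choose $g_j\to e$ in $G$ with $g_jy\in x(\widetilde M)$. Since $\xi(\widetilde M)$ is open, it contains $g_j\xi_0$ for large $j$. Then $g_jy$ is transverse to $g_j\xi_0$, so $y$ is transverse to $\xi_0$.
\end{proof}

Let $\vartheta$ be a Cartan involution of $\g$ that reverses the grading, and let $H\subset G$ be the connected subgroup with Lie algebra $\g_0^\vartheta\oplus\{X-\vartheta X:X\in\g_{-1}\}$. The $H$-orbit of the base point of $G/P$ is a Riemannian symmetric space which is bounded in an affine chart. We call its $G$-translates \emph{symmetric domains}.

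\begin{cor}\label{cor:rigid}
Let $M$ be closed and locally flat. Suppose that the structure is conformal of indefinite signature with $n\geq3$, or that $G/P$ is the Shilov boundary of an irreducible Hermitian symmetric space of tube type. Then there is a Lagrangian Weyl structure with positive definite Rho tensor if and only if $M$ is a quotient of a symmetric domain. In this case exactly one such Weyl structure is minimal, and it satisfies $\nabla\Rho=0$.
\end{cor}
\begin{proof}
In these flag manifolds, a domain that is bounded in an affine chart and has a cocompact automorphism group is symmetric. This is due to Chalumeau and Galiay \cite{CG} in the conformal case and to Galiay \cite{Galiay} for Shilov boundaries. So one implication follows from Theorem \ref{thm:flat}.

Conversely, the $H$-orbit of the base point of $G/G_0$ is a Weyl structure on the symmetric domain. Its Rho tensor $-\langle\vartheta X,Y\rangle$ is positive definite and parallel, and its parallel densities are the $H$-invariant ones. The full automorphism group of the domain acts properly \cite{Zimmer} and transitively, so it preserves such a density. Hence the Weyl structure descends to $M$, and it is unique by Proposition \ref{prop:unique}.
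\end{proof}

\section{The projective Monge--Amp\`ere equation}\label{3}

We now specialize to projective structures and drop the assumption of local flatness. After setting up the equation, we prove an interior estimate. Existence on closed manifolds follows from it by the continuity method, and the open case is then reduced to the closed one.

\subsection{Admissible scales}\label{3.1}
With the usual normalization, \eqref{change} reads
\begin{equation}\label{projchange}
\widehat\nabla=\nabla+\Ups\otimes\id+\id\otimes\Ups,\qquad
\widehat\Rho=\Rho+\nabla\Ups-\Ups\otimes\Ups.
\end{equation}
A \emph{scale} is a positive section $\sigma=\nu^{-1/(n+1)}$ of the bundle $\mathcal E(1)$ of projective densities. The projective Hessian $H(\sigma)$ is the symmetric part of $\nabla^2\sigma-\Rho\sigma$ and does not depend on the Weyl structure used to compute it. The Weyl structure of a scale $\sigma$ therefore has Rho tensor $-H(\sigma)/\sigma$, see \cite[Section 4.3]{CM}. We call $\sigma$ \emph{admissible} if $H(\sigma)<0$, which means that its connection has negative definite Ricci tensor. By \eqref{volume}, minimal Lagrangian Weyl structures with positive definite Rho tensor correspond to the scales with
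\begin{equation}\label{MA}
H(\sigma)<0,\qquad\det(-H(\sigma))=\sigma^{-n-2}.
\end{equation}

Fix an admissible scale $\sigma_0$ with connection $\nabla$, Rho tensor $Q$ and density $\mu=\sigma_0^{-n-1}$. For $\sigma=v\sigma_0$ with a positive function $v$, equation \eqref{MA} becomes
\begin{equation}\label{eq}
S(v):=vQ-\nabla^2v>0,\qquad\det S(v)=v^{-n-2}\mu^2.
\end{equation}
It will be important to solve \eqref{eq} for an \emph{arbitrary} torsion-free connection $\nabla$, Riemannian metric $Q$ and positive density $\mu$, with no relation between them. We work in this generality until the end of Theorem \ref{thm:pde}, and we measure norms with $Q$.

A smooth positive function $w$ is a \emph{supersolution} if $S(w)>0$ and $\det S(w)\geq w^{-n-2}\mu^2$. A smooth positive function $v$ is a \emph{subsolution} if $\det S(v)\leq v^{-n-2}\mu^2$ at all points where $S(v)>0$.

\begin{lemma}\label{lem:comp}
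If $v$ is a subsolution and $w$ is a supersolution, then $v-w$ has no positive local maximum.
\end{lemma}
\begin{proof}
At such a point, $S(v)\geq S(w)+(v-w)Q>S(w)>0$. This gives $v^{-n-2}>w^{-n-2}$, which contradicts $v>w$.
\end{proof}

\subsection{The interior estimate}\label{3.2}

\begin{prop}\label{prop:est}
Let $N'\subset N$ be compact subsets of $M$, with $N'$ in the interior of $N$, and let $0<\eps<\Lambda$. Let $v$ be a smooth solution of \eqref{eq} near $N$ such that $v\leq\Lambda$ on $N$ and $v<\eps$ on $N\setminus N'$. Then $S(v)^{-1}$ and all derivatives of $v$ are bounded on $N\cap\{v\geq3\eps\}$. The bounds depend only on $N$, $N'$, $\eps$, $\Lambda$ and on bounds over $N$ for $\nabla$, $Q^{\pm1}$, $\mu^{\pm1}$ and their derivatives.
\end{prop}
\begin{proof}
We write $S=S(v)$. The constants $C$ and those implicit in $O(\cdot)$ depend only on the quantities listed.

\emph{First derivatives.} Choose $\tau>0$ such that every geodesic of $\nabla$ that starts in $N'$ with unit velocity stays in $N$ and has speed at most $2$ for $|t|\leq\tau$. Along such a geodesic, $S>0$ gives $v''\leq4\Lambda$. Since $v$ is positive at $t=\pm\tau$, we get $|v'(0)|\leq\Lambda/\tau+2\Lambda\tau$. So $|dv|\leq C$ on $N'$.

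\emph{Second derivatives.} Put $\eta=v-\eps$, and let $\lambda>0$ be a constant to be chosen. No constant $C$ below depends on $\lambda$. Consider the maximum of
\[
\eta^4e^{\lambda v}S(\xi,\xi)
\]
over the unit vectors $\xi$ at points of the compact set $N\cap\{\eta\geq0\}\subset N'$. We want to bound it, so we may assume that it is attained at a point $x_0$ where $\eta>0$. Choose normal coordinates for $\nabla$ at $x_0$ in which $Q_{ij}(x_0)=\delta_{ij}$, the matrix $S_{ij}(x_0)$ is diagonal, and the maximizing vector is $\partial_1$. By compactness of the orthonormal frame bundle over $N'$, the derivatives at $x_0$ of the components of $\nabla$, $Q$ and $\mu$ are uniformly bounded. We may assume that $S_{11}\geq1$ and $\eta^2S_{11}\geq1$ at $x_0$, since otherwise the maximum is bounded already. In particular, $v_{ij}=O(S_{11})$ at $x_0$.

In these coordinates $S_{ij}=-v_{ij}+\Gamma_{ij}^kv_k+Q_{ij}v$, and $\Gamma_{ij}^k(x_0)=0$ because $\nabla$ is torsion-free. So at $x_0$, where all further computations take place,
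\begin{equation}\label{commute}
\partial_1S_{1i}=\partial_iS_{11}+O(1),\qquad
\partial_i\partial_iS_{11}=\partial_1\partial_1S_{ii}+O(S_{11}).
\end{equation}
Put $S^{ii}=1/S_{ii}$, $L=\sum_iS^{ii}\partial_i\partial_i$ and $T=\sum_iS^{ii}$. Then $Lv=vT-n$. Differentiating the logarithm of \eqref{eq} twice in the first direction gives
\[
\sum_iS^{ii}\partial_1\partial_1S_{ii}=\sum_{i,j}S^{ii}S^{jj}(\partial_1S_{ij})^2+O(S_{11}).
\]
We keep only the terms with $i=1$ or $j=1$ on the right. Using \eqref{commute} and the inequality $2(a+b)^2\geq\frac32a^2-6b^2$, we obtain
\[
LS_{11}\geq\frac1{S_{11}}\Big(S^{11}(\partial_1S_{11})^2+\frac32\sum_{i>1}S^{ii}(\partial_iS_{11})^2\Big)-CS_{11}(1+T),
\]
and hence
\begin{equation}\label{logS}
L\log S_{11}\geq\frac12\sum_{i>1}S^{ii}(\partial_i\log S_{11})^2-C(1+T).
\end{equation}

The function $\Psi=\log S_{11}-\log Q_{11}+4\log\eta+\lambda v$ has a local maximum at $x_0$. From $d\Psi=0$ we get $\partial_i\log S_{11}=-(4/\eta+\lambda)v_i+O(1)$, so
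\[
(\partial_i\log S_{11})^2\geq8v_i^2/\eta^2-C.
\]
On the other hand,
\[
L(4\log\eta+\lambda v)=(4/\eta+\lambda)(vT-n)-4\sum_iS^{ii}v_i^2/\eta^2.
\]
In the last sum, the terms with $i>1$ are absorbed by the sum in \eqref{logS}. The term with $i=1$ is bounded because $\eta^2S_{11}\geq1$. Since $L\log Q_{11}=O(T)$, we arrive at
\[
0\geq L\Psi\geq(4/\eta+\lambda)(vT-n)-C_0(1+T),
\]
with $C_0$ independent of $\lambda$. We choose $\lambda=2(C_0+1)/\eps$. Either $T\leq2n/\eps$, or $vT-n\geq\eps T/2$, in which case the last inequality gives $T\leq C_0$. In both cases $S_{11}\leq T^{n-1}\det(S_{ij})\leq C$ at $x_0$. This bounds the maximum, and therefore bounds $S$ on $N\cap\{v\geq2\eps\}$.

\emph{Higher derivatives.} On that set $\det S$ is bounded below, so $S^{-1}$ and $\nabla^2v$ are bounded too. Thus the logarithm of \eqref{eq} is a uniformly elliptic equation there, and it is concave in the second derivatives. By the gradient bound, each point of $N\cap\{v\geq3\eps\}$ is the center of a ball of fixed radius contained in $N\cap\{v\geq2\eps\}$. The Evans--Krylov theorem \cite[Theorem 17.14]{GT} and the Schauder estimates complete the proof.
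\end{proof}

\subsection{Existence}\label{3.3}
We say that a positive function $w$ on $M$ \emph{vanishes at infinity} if $\{w\geq\eps\}$ is compact for every $\eps>0$. On a closed manifold this is no condition, and every large constant is a supersolution.

\begin{thm}\label{thm:pde}
Let $M$ be a connected manifold without boundary. If \eqref{eq} has a supersolution that vanishes at infinity, then it has a unique smooth solution that vanishes at infinity.
\end{thm}
\begin{proof}
Uniqueness follows from Lemma \ref{lem:comp}.

Assume first that $M$ is closed. For $t\in[0,1]$, consider \eqref{eq} with $\mu$ replaced by $\mu_t=\vol(Q)^{1-t}\mu^t$. For $t=0$ the function $v=1$ is a solution. At any solution, the linearization of the logarithm of the equation is
\[
\varphi\mapsto-S^{ij}\nabla_i\nabla_j\varphi+\big(S^{ij}Q_{ij}+(n+2)/v\big)\varphi.
\]
This operator is elliptic of index zero, and it is injective by the maximum principle. So the set of those $t$ for which a solution exists is open. Small constants are subsolutions and large constants are supersolutions, uniformly in $t$. Hence Lemma \ref{lem:comp} gives uniform positive upper and lower bounds for the solutions. Proposition \ref{prop:est} with $N=N'=M$ shows that the set is closed as well, so it contains $t=1$.

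Now let $M$ be open and let $w$ be the given supersolution. Choose an exhaustion of $M$ by compact connected domains $N_j$ with smooth boundary, such that the interior of $N_j$ contains $N_{j-1}$ and $\{w\geq1/j\}$. Let $M_j$ be the double of $N_{j+2}$. Extend $\nabla$, $Q$ and $\mu$ from $N_{j+1}$ to a torsion-free connection, a metric and a positive density on $M_j$, and extend $w$ to a positive function. Choose a smooth function $\chi\geq0$ on $M_j$ that vanishes on $N_j$ and is positive outside the interior of $N_{j+1}$, and replace $Q$ by $(1+c\chi)Q$. This only increases $S(w)$, so $w$ remains a supersolution on $N_{j+1}$. For large $c$ it is a supersolution on all of $M_j$. By the closed case and Lemma \ref{lem:comp}, the modified equation has a solution $v_j\leq w$ on $M_j$. On $N_j$, this function solves the original equation.

Let $\psi\geq0$ be a smooth function with compact support in $M$. For small $\delta>0$, the function $\delta\psi$ is a subsolution on $\{\psi>0\}$, because $\det S(\delta\psi)=\delta^n\det S(\psi)$. So $v_j\geq\delta\psi$ for all large $j$, and the $v_j$ have a uniform positive lower bound on each compact set. For $\eps>0$, apply Proposition \ref{prop:est} with $N'=\{w\geq\eps\}$ and with a compact neighborhood $N$ of $N'$. It follows that $S(v_j)^{-1}$ and all derivatives of $v_j$ are locally uniformly bounded. A subsequence converges smoothly on compact sets to a solution $v$ with $0<v\leq w$.
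\end{proof}

Consider now a projective structure on a compact manifold with boundary, and let $\rho$ be a defining function of the boundary that is positive in the interior. The boundary is \emph{convex} if $\nabla^2\rho\leq0$ on its tangent spaces. By \eqref{projchange}, this does not depend on the choice of $\nabla$ in the projective class. Totally geodesic boundaries are allowed.

\begin{thm}\label{thm:main}
(1) For a projective structure on a closed connected manifold, the following conditions are equivalent.
\begin{enumerate}
\item[(a)] There is a minimal Lagrangian Weyl structure with positive definite Rho tensor.
\item[(b)] The projective class contains a connection that preserves a volume density and has negative definite Ricci tensor.
\item[(c)] There is no non-zero positive semi-definite measure $m$ with values in $S^2TM\otimes\mathcal E(-1)$ such that $\int m^{ij}H(\sigma)_{ij}\geq0$ for all smooth sections $\sigma\geq0$ of $\mathcal E(1)$.
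\end{enumerate}
The Weyl structure in (a) is unique.

(2) Let $\overline M$ be a compact connected projective manifold with non-empty convex boundary. Suppose that (b) holds on $\overline M$, with all data smooth up to the boundary. Then \eqref{MA} has a unique solution that is smooth in the interior, continuous on $\overline M$ and zero on the boundary.
\end{thm}
\begin{proof}
(1) Condition (b) says that there is an admissible scale. So (a) implies (b), and the converse and the uniqueness follow from Theorem \ref{thm:pde}. Pairing $m$ with the Hessian of an admissible scale shows that (b) implies (c). If (b) fails, then the convex cone $\{H(\sigma):\sigma\geq0\}$ does not meet the open convex cone of negative definite continuous sections of $S^2T^*M\otimes\mathcal E(1)$. Indeed, if $\sigma\geq0$ and $H(\sigma)<0$, then adding a small scale to $\sigma$ produces an admissible scale. By the Hahn--Banach theorem, some continuous functional is non-negative on the first cone and negative on the second. It is represented by a measure $m$ as in (c).

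(2) By Theorem \ref{thm:pde}, it suffices to find a supersolution of \eqref{eq} that tends to zero at the boundary. We borrow the idea of Diederich and Forn\ae ss \cite{DF} and try $w=\rho^\alpha$ with a small $\alpha>0$. Near the boundary, convexity gives $\nabla^2\rho\leq C\rho\,Q$ on the kernel of $d\rho$. Splitting a vector into a part in this kernel and a normal part, we get
\[
\nabla^2\rho(\xi,\xi)\leq C\big(\rho+|d\rho(\xi)|\big)
\]
for all unit vectors $\xi$ on $\overline M$. Put $X=|d\rho(\xi)|/\rho$. For sufficiently small $\alpha$,
\[
\frac{S(w)(\xi,\xi)}{w}\geq1-\alpha C(1+X)+\alpha(1-\alpha)X^2\geq\frac12+\frac\alpha4X^2.
\]
Since $d\rho\neq0$ on the boundary, it follows that $S(w)>0$ and $\det S(w)\geq c\,w^n\rho^{-2}\mu^2$ with $c>0$. If also $\alpha\leq1/(n+1)$, then $\det S(w)\geq c'w^{-n-2}\mu^2$ with $c'>0$. So a large multiple of $w$ is a supersolution.
\end{proof}

\begin{remark}
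(1) Condition (b) is open in the $C^1$ topology on connections. So the closed projective manifolds singled out in \cite{CM} form an open class. By \cite[Corollary 4.6]{CM}, its oriented locally flat members are exactly the properly convex manifolds.

(2) Condition (c) says that the failure of existence is always detected by a linear obstruction. This use of duality follows Sullivan \cite{Sullivan}.
\end{remark}

\subsection{Minimality for the Levi-Civita connection}\label{3.4}
Let us call a Weyl structure \emph{$h$-minimal} if its image is a non-degenerate minimal submanifold of $(A,h)$ in the usual sense. For Lagrangian Weyl structures, the condition is
\begin{equation}\label{hmin}
\Rho^{ab}(2\nabla_a\Rho_{bi}-\nabla_i\Rho_{ab})=0,
\end{equation}
see \cite[Section 4.3]{CM}. In the locally flat case $\nabla\Rho$ is totally symmetric, and \eqref{hmin} agrees with Definition \ref{def:min}. On surfaces we can settle the uniqueness problem for this notion as well.

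\begin{prop}\label{prop:hmin}
A projective structure on a closed connected surface has at most one $h$-minimal Weyl structure whose Rho tensor has positive definite symmetric part.
\end{prop}
\begin{proof}
Let $s$ and $s+\Ups$ be two such Weyl structures, and let $\Rho_t$ be the symmetric part of the Rho tensor of $s+t\Ups$. By \eqref{projchange},
\[
\Rho_t=(1-t)\Rho_0+t\Rho_1+t(1-t)\Ups\otimes\Ups.
\]
On positive definite $2\times2$ matrices, $\sqrt{\det}$ is concave and strictly increasing. Hence the area $V(t)=\int\vol(\Rho_t)$ is concave on $[0,1]$, and $2V(\frac12)>V(0)+V(1)$ unless $\Ups=0$. Minimality gives $V'(0)=V'(1)=0$, so $V$ is constant and $\Ups=0$.
\end{proof}

On a closed oriented surface of negative Euler characteristic, every $h$-minimal Lagrangian Weyl structure has positive definite Rho tensor \cite{Mettler}. So the minimal Lagrangian connections classified there are determined by their unparametrized geodesics. The next example, taken from that classification, shows that the two notions of minimality lead to different classes of curved structures. It also shows that the parallel volume density cannot be omitted from condition (b) of Theorem \ref{thm:main}.

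\begin{example}
Let $(M,g)$ be a closed hyperbolic surface with Levi-Civita connection $\nabla^g$, let $\beta$ be a harmonic one-form, and put $\nabla=\nabla^g+\beta\otimes\id+\id\otimes\beta-g\otimes\beta^\sharp$. Locally, this is the Levi-Civita connection of $e^{2\varphi}g$ with $d\varphi=\beta$. Hence $\Rho=g$ and $\nabla g=-2\beta\otimes g$, so \eqref{hmin} holds. The connection obtained from $\nabla$ by a one-form $\Ups$ preserves a density if and only if $2\beta+3\Ups$ is exact. Since $\tr_g\nabla\Ups=\operatorname{div}_g\Ups$, we then get from \eqref{projchange}
\[
\int_M\tr_g\widehat\Rho\,\vol(g)=2\operatorname{Area}(g)-\|\Ups\|_{L^2}^2\leq2\operatorname{Area}(g)-\tfrac49\|\beta\|_{L^2}^2.
\]
For large $\beta$ this is negative, so there is no admissible scale.
\end{example}

\section{An obstruction for positive Ricci curvature}\label{4}

The flat structure on $\mathbb{RP}^2$ has a five-dimensional family of minimal Lagrangian Weyl structures, given by the round metrics. We show that all of them disappear under suitable arbitrarily small deformations. The proof evaluates one integral in two incompatible ways.

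\subsection{Oblate metrics}\label{4.1}
Let $g=dr^2+f(r)^2d\theta^2$, with $|r|<R$, be a smooth metric of revolution on $S^2$. We assume that $f$ is even, so that $g$ descends to $\mathbb{RP}^2$ under $(r,\theta)\mapsto(-r,\theta+\pi)$. We call $g$ \emph{oblate} if its Gauss curvature $K$ is positive, not constant, and non-increasing in $|r|$. The spheroids $x^2+y^2+z^2/c^2=1$ with $0<c<1$ are examples.

\begin{thm}\label{thm:oblate}
The projective structure of an oblate metric on $\mathbb{RP}^2$ admits no minimal Lagrangian Weyl structure.
\end{thm}

Suppose that there is one. In the trivialization given by $g$, its scale is a positive function $v$ on $S^2$, invariant under the antipodal map, with
\[
\det\nolimits_g(\nabla^2v+Kvg)=\pm v^{-4}.
\]
The tensor $\nabla^2v+Kvg$ is positive definite at a minimum of $v$, and hence everywhere. We rescale $v$ so that it equals $1$ at the poles. The right hand side then becomes $cv^{-4}$ with a constant $c>0$.

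Introduce the coordinate $s=\int_0^rf^{-2}dr\in\R$, and put $w=v/f$ and $a=-f_r/f$. Writing a prime for $d/ds$ and using $K=-f_{rr}/f$, we get
\[
a'=Kf^2+f_r^2,\qquad a''=f^4K_r.
\]
In the coordinates $(s,\theta)$, the components of $\nabla^2v+Kvg$ are $fw_{ss}$, $fw_{s\theta}$ and $f(w_{\theta\theta}+a'w-aw_s)$, while $\det g=f^6$. So $w_{ss}>0$ and
\begin{equation}\label{cyl}
w_{ss}(w_{\theta\theta}+a'w-aw_s)-w_{s\theta}^2=cw^{-4}.
\end{equation}

The function $a$ is odd and $a'\to1$ as $s\to\infty$. By oblateness, $\varrho=-a''$ is non-negative and not identically zero on $(0,\infty)$. Putting $b_\tau(s)=\max(-\tau,\min(s,\tau))$, we have
\begin{equation}\label{decomp}
a(s)=s+\int_0^\infty b_\tau(s)\varrho(\tau)\,d\tau,\qquad
\ell:=\lim_{s\to\infty}(a(s)-s)=\int_0^\infty\tau\varrho(\tau)\,d\tau>0.
\end{equation}
These integrals converge because $\varrho(\tau)=O(\tau^{-5})$. We abbreviate
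\[
p=w_s,\qquad q=w_\theta,\qquad m=w-sp,\qquad\phi=sp-\tfrac13w=\tfrac23sp-\tfrac13m.
\]
Note that $p_s>0$, $p_\theta=q_s$ and $m_s=-sp_s$.

Near the pole $r=R$, put $t=R-r$. Then $f=t+O(t^3)$, so $a=1/t+O(t)$ and $s=1/t-\ell+O(t)$. Smoothness of $v$ gives $v=1+te(\theta)+O(t^2)$, where $e$ is a linear combination of $\cos\theta$ and $\sin\theta$. Hence $w=1/t+e+O(t)$, and $p=f_tv-fv_t=1+O(t^2)$. These expansions may be differentiated in $\theta$. Moreover, $p_s=f^3(v_{rr}+Kv)=O(t^3)$. At the other pole we use $w(-s,\theta+\pi)=w(s,\theta)$. Altogether, uniformly in $\theta$ as $s\to\pm\infty$,
\begin{equation}\label{limits}
p\to\pm1,\quad m\to\ell\pm e,\quad q\to\pm e_\theta,\quad
p_\theta=O(s^{-2}),\quad p_s=O(|s|^{-3}),\quad\phi=O(|s|).
\end{equation}
For $\tau>0$ we define
\[
I_\tau(\theta)=\int_{-\infty}^\infty\phi\,(b_\tau'w-b_\tau p)\,p_s\,ds.
\]
Since $|b_\tau'w-b_\tau p|\leq C(1+\tau)$, this integral converges absolutely, and so does the one in the next lemma.

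\subsection{The integral identity}\label{4.2}
The function $\phi$ is the variation of $w$ under the dilation $s\partial_s$, which is a projective vector field for the round metric.

\begin{lemma}\label{lem:identity}
We have $\displaystyle\int_0^{2\pi}\!\!\int_0^\infty I_\tau(\theta)\varrho(\tau)\,d\tau\,d\theta=\frac{4\pi}3\ell^2$.
\end{lemma}
\begin{proof}
By \eqref{decomp}, equation \eqref{cyl} can be written as
\[
(p_sq_\theta-p_\theta q_s)+mp_s-cw^{-4}+p_s\int_0^\infty(b_\tau'w-b_\tau p)\varrho(\tau)\,d\tau=0.
\]
We multiply by $\phi$. Direct differentiation shows that the first three terms become divergences:
\begin{align}
\phi\,(p_sq_\theta-p_\theta q_s)&=\big(\tfrac13pq^2-\phi qp_\theta\big)_s+(\phi qp_s)_\theta,\notag\\
\phi\,mp_s&=-\tfrac13(m^2p)_s,\label{div}\\
\phi\,w^{-4}&=-\tfrac13(sw^{-3})_s.\notag
\end{align}
Now we integrate over the cylinder. By \eqref{limits}, the terms $\phi qp_\theta$ and $sw^{-3}$ tend to zero at both ends. The remaining boundary terms contribute
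\[
\frac13\int_0^{2\pi}\big(2e_\theta^2-(\ell+e)^2-(\ell-e)^2\big)\,d\theta=-\frac{4\pi}3\ell^2,
\]
because $e^2$ and $e_\theta^2$ have the same integral.
\end{proof}

\subsection{The estimate along a meridian}\label{4.3}
The second evaluation uses only the convexity of $w$ in $s$ and the limits \eqref{limits}.

\begin{lemma}\label{lem:meridian}
For all $\tau>0$ and all $\theta$, we have $I_\tau(\theta)\leq\frac13\tau\ell$.
\end{lemma}
\begin{proof}
Fix $\theta$, and put $p_\pm=p(\pm\tau)$ and $y_\pm=m(\pm\tau)/\tau$. Then $-1<p_-<p_+<1$. For $|s|<\tau$ the integrand of $I_\tau$ is given by \eqref{div}. For $\pm s>\tau$ it equals
\[
\mp\tau\phi\,pp_s=\pm\tfrac\tau6(p^2m)_s-\tfrac\tau2|s|p^2p_s.
\]
Using $m(\infty)+m(-\infty)=2\ell$, we obtain
\[
6I_\tau=2\tau\ell-2\big[m^2p\big]_{-\tau}^\tau-\tau^2(p_+^2y_++p_-^2y_-)-3\tau\int_{|s|>\tau}|s|p^2p_s\,ds.
\]
The last integral is at least $\frac\tau3(2-p_+^3+p_-^3)$. So it suffices to show that
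\[
J:=2\tau^{-2}\big[m^2p\big]_{-\tau}^\tau+p_+^2y_++p_-^2y_-+2-p_+^3+p_-^3\geq0.
\]
Put $\delta=p_+-p_-<2$. Integrating $m_s=-sp_s$ over $|s|>\tau$ and over $|s|<\tau$ gives $y_++y_-\geq2-\delta>0$ and $|y_+-y_-|\leq\delta$. In particular, $y_\pm\geq1-\delta>-1$.

Suppose first that $p_-\leq0\leq p_+$. Then the first term of $J$ is non-negative, and $J\geq0$ is clear if $y_+$ and $y_-$ are non-negative. Otherwise we may assume by symmetry that $y_+<0$. Then $y_->-y_+$, so
\[
p_+^2y_++p_-^2y_-\geq y_+(1-p_-^2)\geq-(1-|p_-|^3).
\]
Since $2-p_+^3+p_-^3\geq1-|p_-|^3$, we get $J\geq0$.

Suppose now that $p_+p_->0$. Then $\delta<1$, so $y_\pm>0$, and also $p_+^3-p_-^3<1$. For $|s|\leq\tau$ we have
\[
(m^2p)_s=\big((m-sp)^2-s^2p^2\big)p_s\geq-\tau^2p^2p_s.
\]
Hence $J\geq2-\frac53(p_+^3-p_-^3)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:oblate}]
By Lemma \ref{lem:meridian} and \eqref{decomp}, the integral in Lemma \ref{lem:identity} is at most $\frac{2\pi}3\ell^2$. Since $\ell>0$, this is a contradiction.
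\end{proof}

\begin{remark}
The antipodal symmetry was used to relate the two ends in \eqref{limits}. On $S^2$ itself, the argument therefore only excludes antipodally symmetric solutions. We do not know which condition characterizes existence for positive Ricci curvature.
\end{remark}

\end{document}
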